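\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\DeclareSymbolFont{symbolsC}{U}{txsyc}{m}{n}
\DeclareMathSymbol{\sto}{\mathrel}{symbolsC}{74}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\lna}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\hlcf}{\lna{HLC^{\flat}}}
\newcommand{\hlcs}{\lna{HLC^{\sharp}}}
\newcommand{\pref}{\lna{iPreL^{\flat}}}
\newcommand{\pres}{\lna{iPreL^{\sharp}}}
\newcommand{\HA}{\lna{HA}}
\newcommand{\HAf}{\lna{HA^{\flat}}}
\newcommand{\PA}{\lna{PA}}
\newcommand{\iEA}{\lna{iEA}}
\newcommand{\iGL}{\lna{iGL}}
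\newcommand{\di}{\lna{di}}
\newcommand{\str}{\lna{str}}
\newcommand{\lob}{\lna{l_a}}
\newcommand{\mon}{\lna{m_a}}
\newcommand{\spl}{\lna{sp}}
\newcommand{\mo}{\mathfrak}
\newcommand{\ts}[1]{\llbracket #1 \rrbracket}
\newcommand{\suc}[1]{{\lhd}[#1]}
\newcommand{\stex}[2]{#2^{\lceil #1 \rceil}}

\title{Arithmetical Completeness for Flat Preservativity Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The logic $\pref$ extends flat Heyting-Lewis logic with the principles of
  L\"ob and Montagna. We prove that it is the $\Sigma_1$-preservativity logic of
  Heyting Arithmetic extended with a single true sentence. Hence it is the
  preservativity logic of all extensions of Heyting Arithmetic, and
  intuitionistic G\"odel-L\"ob logic is their provability logic. In contrast,
  its sharp counterpart $\pres$ is not the preservativity logic of any theory.
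  This answers six questions of Litak and Visser.
\end{abstract}

\section{Introduction}

Solovay's theorem~\cite{Sol76} identifies the provability logic of Peano
Arithmetic $\PA$ as \lna{GL}. Berarducci~\cite{Ber90} and
Shavrukov~\cite{Sha88} extended it to a binary modality by showing that
\lna{ILM} is the logic of interpretability, or equivalently of
$\Pi_1$-conservativity, over $\PA$. The constructive counterpart of this
modality is \emph{$\Sigma_1$-preservativity}~\cite{Vis02,Iem03}: the strict
implication $A \sto B$ says that every $\Sigma_1$-sentence which provably
implies $A$ also provably implies $B$. Every theory extending intuitionistic
Elementary Arithmetic $\iEA$ validates the flat Heyting-Lewis calculus $\hlcf$
under this reading, as well as
\begin{itemize}
  \item[(\lob)] $(\Box p \to p) \sto p$,
  \item[(\mon)] $(p \sto q) \to ((\Box r \to p) \sto (\Box r \to q))$.
\end{itemize}
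We call the resulting system $\pref$. Heyting Arithmetic $\HA$, unlike $\PA$,
also validates
\begin{itemize}
  \item[(\di)] $(p \sto r) \wedge (q \sto r) \to ((p \vee q) \sto r)$,
\end{itemize}
and adding this axiom gives the sharp system $\pres$.\footnote{The two systems
are called $\mathrm{i}\text{-}\lna{PreL}^-$ and $\mathrm{i}\text{-}\lna{PreL}$
in~\cite{LitVis18}.}

Particular constructive theories tend to validate many further principles, which
reflect their admissible rules and need not survive in stronger theories. This
leaves open which principles hold for all theories. Litak and
Visser~\cite[Open Question~5.9]{LitVis18} ask:
\begin{description}
  \item[I, II.] Is $\pref$ the preservativity logic of all extensions of $\iEA$?
        Of all extensions of $\HA$?
  \item[III, IV.] Is it the preservativity logic of a single extension of $\iEA$?
        Of $\HA$?
  \item[V, VI.] Is $\pres$ the preservativity logic of a single extension of
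        $\iEA$? Of $\HA$?
\end{description}

The closest earlier completeness theorems for constructive theories concern the
unary $\Box$. Visser~\cite{Vis82} determined the provability logic of a theory
$\PA^*$ that proves the completeness principle $A \to \Box A$, and Visser and
Zoethout~\cite{VisZoe19} found a theory whose provability logic is
intuitionistic G\"odel-L\"ob logic $\iGL$ plus this principle. Ardeshir and
Mojtahedi~\cite{ArdMoj18} determined the $\Sigma_1$-provability logic of $\HA$,
and Mojtahedi~\cite{Moj22} its full provability logic. All of these logics
properly extend $\iGL$. As far as we know, no theory with provability logic
$\iGL$ had been found.

In this paper we answer all six questions. The answer to I--IV is yes: there is
a true sentence $\theta$ such that the preservativity logic of $\HA + \theta$ is
exactly $\pref$, and a single realisation refutes all non-theorems
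(Theorem~\ref{thm:main}). The provability logic of this theory is $\iGL$
(Corollary~\ref{cor:igl}). A variant of the construction realises $\pref$ with
the completeness principle (Theorem~\ref{thm:strong}). The answer to V and VI is
no: every theory that validates $\di$ validates a further principle, which is
not derivable in $\pres$ (Theorem~\ref{thm:sharp}).

The completeness proof starts from the relational semantics for $\hlcf$ of
De~Groot and Litak~\cite{GroLit26}. In Section~\ref{sec:fmp} we show that
$\pref$ is complete for a class of finite flat frames. In Section~\ref{sec:pa}
we run a Solovay-Berarducci construction on these frames, which represents their
upsets by $\Pi_2$-sentences. Over $\PA$, this representation respects $\wedge$,
$\vee$ and $\sto$, but not $\to$. The sentence $\theta$ simply asserts that it
respects all four connectives. The key step, in Section~\ref{sec:ha}, is that
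adding this assertion to $\HA$ yields no new $\Pi_2$-theorems, so that it leaves
preservativity between the representing sentences unchanged.
Section~\ref{sec:sharp} treats the sharp system and is independent of
Sections~\ref{sec:fmp}--\ref{sec:ha}.

\section{Preservativity logics, flat and sharp}\label{sec:prelim}

We fix notation and collect the known results that we use.

\subsection{Syntax and axioms}

Modal formulas are built from proposition letters, $\top$ and $\bot$ using
$\wedge$, $\vee$, $\to$ and $\sto$, and $\Box\phi$ stands for $\top \sto \phi$.
A \emph{logic} is a set of formulas that contains intuitionistic logic and
\begin{itemize}
  \item[(\lna{k_a})] $(p \sto q) \wedge (p \sto r) \to (p \sto (q \wedge r))$,
  \item[(\lna{tr})] $(p \sto q) \wedge (q \sto r) \to (p \sto r)$,
\end{itemize}
and is closed under substitution, modus ponens and the rule \lna{N_a}, which
infers $\phi \sto \psi$ from $\phi \to \psi$. The least logic is $\hlcf$, and
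$L \oplus \phi$ is the least logic containing $L$ and $\phi$. We write
$\Gamma \vdash_L \phi$ if $(\bigwedge\Gamma' \to \phi) \in L$ for some finite
$\Gamma' \subseteq \Gamma$.

\begin{definition}
  Put $\hlcs := \hlcf \oplus \di$, $\pref := \hlcf \oplus \lob \oplus \mon$ and
  $\pres := \pref \oplus \di$.\footnote{One may replace $\lob$ by the principle
  \lna{W}: $((p \wedge \Box q) \sto q) \to (p \sto q)$. Substituting
  $\Box q \to q$ for $p$ in \lna{W} gives $\lob$. Conversely, from
  $(p \wedge \Box q) \sto q$ the axioms $\mon$ and $\lob$ give the chain
  $p \sto (\Box q \to p \wedge \Box q) \sto (\Box q \to q) \sto q$.}
  The \emph{strength} axiom $\str$ is $(p \to q) \to (p \sto q)$.
\end{definition}

Over $\hlcf$, strength is equivalent to $p \to \Box p$. Since $p$ implies
$\Box(p \wedge \Box p) \to p \wedge \Box p$, the logic $\pref$ proves
$p \sto \Box p$, and hence $\Box p \to \Box\Box p$. The logic $\iGL$, in the
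language with $\Box$ only, extends intuitionistic logic with the axiom \lna{K},
necessitation and $\Box(\Box p \to p) \to \Box p$.

\subsection{Relational semantics}

Following~\cite{GroLit26}, a \emph{flat frame} is a triple $(W, \preceq, R)$
where $\preceq$ is a preorder and $R$ is a relation on a nonempty set $W$. It is
\emph{upward-flat} if each $R[w] := \{ v \mid wRv \}$ is an upset. On upsets
$Y, Z$ we read $\wedge$ and $\vee$ as $\cap$ and $\cup$, and put
\begin{align*}
  Y \to Z &:= \{ w \mid \text{for all } w' \succeq w,\ w' \in Y \text{ implies } w' \in Z \}, \\
  Y \sto Z &:= \{ w \mid \text{for all } w' \succeq w,\ R[w'] \subseteq Y \text{ implies } R[w'] \subseteq Z \}.
\end{align*}
A model adds a valuation $V$ of the letters by upsets, which extends along these
operations to truth sets $\ts{\phi}$. The formulas valid on a flat frame form a
logic. We call the frame \emph{strong} if $R \subseteq {\preceq}$, in which case
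it validates $\str$.

A \emph{sharp frame}~\cite{Iem03,LitVis18} is a poset $(W, \leq)$ with a
relation $R$ such that $w \leq w'$ implies $R[w'] \subseteq R[w]$. Here $w$
satisfies $\phi \sto \psi$ if $R[w] \cap \ts{\phi} \subseteq \ts{\psi}$. The
formulas valid on a sharp frame form a logic containing $\di$.

\subsection{Arithmetical semantics}

A \emph{theory} $T$ is an extension of $\iEA$ in the language of arithmetic. It
comes with an elementary formula defining its axioms, which verifiably include
those of $\iEA$. We give $\HA$, $\PA$ and finite extensions their usual
axiomatisations. Write $\Box_T$ for the provability predicate of $T$, and
$A \sto_T B$ for the formalisation of
\[
  \text{for every $\Sigma_1$-sentence $S$, if $T \vdash S \to A$ then $T \vdash S \to B$.}
\]
Over $\HA$ we regard this as a $\Pi_2$-formula. Free variables in the scope of
$\Box_T$ or $\sto_T$ are replaced by the corresponding numerals.

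\begin{definition}
  A \emph{realisation} $f$ maps proposition letters to arithmetical sentences.
  Its extension $f_T$ commutes with the intuitionistic connectives and reads
  $\sto$ as $\sto_T$. The \emph{preservativity logic} of $T$ is
  $\Lambda(T) := \{ \phi \mid T \vdash f_T(\phi) \text{ for all } f \}$.
\end{definition}

Since $\top \sto_T A$ is equivalent to $\Box_T A$, the $\Box$-fragment of
$\Lambda(T)$ is the provability logic of $T$.

\begin{proposition}[{\cite[Section~5]{LitVis18}}]\label{prop:sound}
  For every theory $T$, the set $\Lambda(T)$ is a logic containing $\pref$.
\end{proposition}

Besides the diagonal lemma, formalised $\Sigma_1$-completeness and the
$\Sigma_1$-truth predicate, we use two standard facts. Let
$\PA_m := \mathrm{I}\Sigma_{m+1}$, with provability predicate $\Box_m$.

\begin{proposition}\label{prop:facts}
  The following hold, and are provable in $\PA$.
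  \begin{enumerate}
    \item Every $\Pi_2$-theorem of $\PA$ is a theorem of $\HA$ \cite{Fri78}.
    \item For every $m$ and every formula $A$,
          $\PA \vdash \forall \vec{x}\, (\Box_m A \to A)$ \cite{HajPud93}.
  \end{enumerate}
\end{proposition}

\section{Montagna frames and the finite model property}\label{sec:fmp}

We first describe a class of flat frames for $\pref$
(Section~\ref{sec:frames}), and then prove completeness
(Section~\ref{sec:segments}).

\subsection{Montagna frames}\label{sec:frames}

In a flat frame, write $w \lhd v$ if $w \preceq w' R v$ for some $w'$. Then $w$
satisfies $\Box\phi$ if and only if $\suc{w} \subseteq \ts{\phi}$. Write
$u \sqsubseteq v$ if $\suc{v} \subseteq \suc{u}$, so that boxed formulas persist
along $\sqsubseteq$.

\begin{definition}
  A \emph{Montagna frame} is a finite upward-flat frame in which $R$ is
  transitive and irreflexive, and
  \begin{itemize}
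    \item[(M)] if $wRu$, then there is $w' \succeq w$ with
               $R[w'] = \{ v \in R[w] \mid u \sqsubseteq v \}$.
  \end{itemize}
  A \emph{region} of $w$ is a union of sets $R[w']$ with $w' \succeq w$. The
  largest region of $w$ is $\suc{w}$.
\end{definition}

\begin{lemma}\label{lem:regions}
  Let $X$ be a region of a world $w$ in a Montagna frame.
  \begin{enumerate}
    \item $X$ is an upset, and $u \in X$ implies $\suc{u} \subseteq X$.
    \item If $u \preceq v$ then $u \sqsubseteq v$. If $u \lhd v$ then
          $\suc{v} \subsetneq \suc{u}$.
    \item If $w \in (Y \sto Z)$ and $u \in X \setminus Z$, then there is
          $v \in X \setminus Y$ with $u \sqsubseteq v$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) \; Each $R[w']$ is an upset, and $w' R u \preceq u' R v$ gives $w' R u'$
  and hence $w' R v$.

  (2) \; The first claim holds because $\preceq$ is transitive. The inclusion in
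  the second follows from~(1). It is proper because $v \preceq v' R v$ would
  give $v' R v'$, so that $v \notin \suc{v}$.

  (3) \; Take $w' \succeq w$ with $u \in R[w'] \subseteq X$, and use (M) to find
  $w'' \succeq w'$ with $R[w''] = \{ v \in R[w'] \mid u \sqsubseteq v \}$. This
  set contains $u$, so it is not contained in $Z$. Hence it is not contained
  in~$Y$.
\end{proof}

\begin{lemma}\label{lem:frame-sound}
  Every Montagna frame validates $\pref$.
\end{lemma}
\begin{proof}
  If $R[w] \subseteq \ts{\Box p \to p}$, then every $u \in R[w]$ satisfies $p$, by
  induction on the size of $\suc{u}$ and Lemma~\ref{lem:regions}(1,2). So $\lob$
  is valid. For $\mon$, let $w \in \ts{p \sto q}$, $w' \succeq w$ and
  $R[w'] \subseteq \ts{\Box r \to p}$. As $R[w']$ is an upset, it suffices to show
  that each $u \in R[w']$ satisfying $\Box r$ satisfies $q$. Otherwise
  Lemma~\ref{lem:regions}(3) gives a world in $R[w']$ that satisfies $\Box r$ but
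  not $p$.
\end{proof}

\subsection{Finite models from segments}\label{sec:segments}

Let $L$ be $\pref$ or $\pref \oplus \str$. Fix a finite set $\Phi$ that contains
$\top$ and is closed under subformulas, and put
$\Phi^+ := \Phi \cup \{ \Box\psi \mid \psi \in \Phi \}$. We let
$\Gamma, \Delta, \Theta$ range over prime $L$-theories in the full language, and
define
\[
  \Gamma^{\Box} := \{ \Box\psi \mid \Box\psi \in \Gamma \}, \qquad
  \Gamma_{\alpha} := \{ \psi \mid (\alpha \sto \psi) \in \Gamma \}.
\]
By \lna{k_a}, \lna{tr} and \lna{N_a}, the set $\Gamma_\alpha$ is closed under
$\vdash_L$ and includes $\{ \alpha \} \cup \Gamma_\top$. Since $L$ proves
$p \sto \Box p$, it is also closed under prefixing $\Box$. Put
\begin{align*}
  \Gamma < \Delta &\quad\text{iff}\quad \Gamma \subseteq \Delta \text{ and } \Gamma \cap \Phi^+ \neq \Delta \cap \Phi^+, \\
  \Gamma \ll \Delta &\quad\text{iff}\quad \Gamma_\top \subseteq \Delta \text{ and } \Box\psi \in \Delta \setminus \Gamma \text{ for some } \psi \in \Phi.
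\end{align*}
Both relations imply $\Gamma^\Box \subseteq \Delta$, and directly from the
definition we have
\begin{equation}\label{eq:boxes}
  \text{if } \Gamma^\Box \subseteq \Delta \text{ and } \Delta \ll \Theta, \text{ then } \Gamma \ll \Theta.
\end{equation}
It follows that
$X_{\Gamma,\alpha} := \{ \Delta \mid \Gamma \ll \Delta \text{ and } \Gamma_\alpha \subseteq \Delta \}$
is closed under $<$-successors and $\ll$-successors. The next lemma adapts the
existence lemmas for \lna{ILM} of De~Jongh and Veltman~\cite{JonVel90}.

\begin{lemma}\label{lem:exist}
  Let $\alpha, \gamma, \delta \in \Phi$.
  \begin{enumerate}
    \item If $(\alpha \sto \delta) \notin \Gamma$, then $\delta \notin \Delta$ for
          some $\Delta \in X_{\Gamma,\alpha}$.
    \item If $(\gamma \sto \delta) \in \Gamma$ and
          $\delta \notin \Delta \in X_{\Gamma,\alpha}$, then there is
          $\Theta \in X_{\Gamma,\alpha}$ with $\Delta^\Box \subseteq \Theta$ and
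          $\gamma \notin \Theta$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) \; If $\Gamma_\alpha, \Box\delta \vdash_L \delta$, then $\Gamma$ contains
  $\alpha \sto (\Box\delta \to \delta)$, and hence $\alpha \sto \delta$ by $\lob$.
  So some prime $\Delta \supseteq \Gamma_\alpha \cup \{ \Box\delta \}$ omits
  $\delta$. As $\delta \notin \Gamma_\top$ we have $\Box\delta \notin \Gamma$, so
  $\Gamma \ll \Delta$.

  (2) \; Suppose $\Gamma_\alpha \cup \Delta^\Box \vdash_L \gamma$. Since $\Box$
  commutes with finite conjunctions,
  $(\Box\psi \to \gamma) \in \Gamma_\alpha$ for some $\Box\psi \in \Delta$. Then
  $\mon$ gives $(\Box\psi \to \delta) \in \Gamma_\alpha \subseteq \Delta$, so
  $\delta \in \Delta$, a contradiction. Hence some prime
  $\Theta \supseteq \Gamma_\alpha \cup \Delta^\Box$ omits $\gamma$. The boxed
  formula witnessing $\Gamma \ll \Delta$ also witnesses $\Gamma \ll \Theta$.
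\end{proof}

The pair
$(|\{ \psi \in \Phi \mid \Box\psi \in \Gamma \}|, |\Gamma \cap \Phi^+|)$
increases lexicographically along both $<$ and $\ll$, so paths along these
relations have bounded length. We can therefore define the \emph{type} of
$\Gamma$ recursively by
\[
  \tau(\Gamma) := \big( \Gamma \cap \Phi^+,\ \{ \tau(\Delta) \mid \Gamma < \Delta \},\ \{ \tau(\Delta) \mid \Gamma \ll \Delta \} \big).
\]
Induction on the length of the longest path from $\Gamma$ shows that there are
finitely many types. For types $s, u$ we write $\psi \in s$, $s < u$ and
$s \ll u$ for membership in the three components of $s$. Both relations are
transitive and irreflexive. Write $s \sqsubseteq u$ if every $\ll$-successor of
$u$ is a $\ll$-successor of $s$. By~\eqref{eq:boxes},
$\Gamma^\Box \subseteq \Delta$ implies $\tau(\Gamma) \sqsubseteq \tau(\Delta)$.
In particular, $\sqsubseteq$ includes $<$ and $\ll$.

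As in~\cite{GroLit26}, the worlds of our model specify their own successors.

\begin{definition}
  A \emph{segment} is a pair $(s, X)$ of a type $s$ and a set $X$ of
  $\ll$-successors of $s$ such that
  \begin{itemize}
    \item[(S1)] $X$ is closed under $<$-successors and $\ll$-successors;
    \item[(S2)] if $(\gamma \sto \delta) \in s$ and $\delta \notin u \in X$, then
          there is $v \in X$ with $u \sqsubseteq v$ and $\gamma \notin v$.
  \end{itemize}
  The model $\mo{M}_\Phi$ consists of all segments. We put
  $(s, X) \preceq (s', X')$ iff $s = s'$ or $s < s'$, and $(s, X) R (s', X')$ iff
  $s' \in X$, and $(s, X) \in V(p)$ iff $p \in s$.
\end{definition}

By Lemma~\ref{lem:exist}(2), the pair $(\tau(\Gamma), \tau[X_{\Gamma,\alpha}])$ is
a segment for all $\Gamma$ and $\alpha \in \Phi$. For $\alpha = \top$, its second
component consists of all $\ll$-successors of $\tau(\Gamma)$.

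\begin{theorem}\label{thm:fmp}
  The logic $\pref$ is sound and complete for Montagna frames, and
  $\pref \oplus \str$ is sound and complete for strong Montagna frames. Both
  logics are decidable.
\end{theorem}
\begin{proof}
  Soundness is Lemma~\ref{lem:frame-sound}. Suppose $\phi \notin L$, and choose
  $\Phi$ containing $\phi$. By (S1), $\mo{M}_\Phi$ is upward-flat and $R$ is
  transitive, and $R$ is irreflexive because $\ll$ is. The segments with
  $\alpha = \top$, together with ${<} \subseteq {\sqsubseteq}$, show that
  $(s, X) \lhd (s', X')$ iff $s \ll s'$. So the relation $\sqsubseteq$ of the
  frame agrees with $\sqsubseteq$ on first components. If $(s, X)$ is a segment,
  then so is $(s, \{ v \in X \mid u \sqsubseteq v \})$, because $\sqsubseteq$ is
  transitive and includes $<$ and $\ll$. This gives (M). If $\str \in L$ then
  $\Gamma \subseteq \Gamma_\top$, so $\ll$ is included in $<$ and the frame is
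  strong.

  We show by induction on $\psi \in \Phi$ that $(s, X)$ satisfies $\psi$ iff
  $\psi \in s$. Let $s = \tau(\Gamma)$. Only the two implications need attention.
  If $(\gamma \to \delta) \in s$, then every world above $(s, X)$ whose type
  contains $\gamma$ has a type containing $\delta$. If
  $(\gamma \to \delta) \notin s$, take $\Delta \supseteq \Gamma$ containing
  $\gamma$ but not $\delta$. Either $\Gamma < \Delta$, and any segment on
  $\tau(\Delta)$ is a counterexample, or $(s, X)$ is itself one. If
  $(\gamma \sto \delta) \in s$, then (S2), applied to the segments above
  $(s, X)$, shows that $(s, X)$ satisfies $\gamma \sto \delta$. If not, then
  $(s, \tau[X_{\Gamma,\gamma}]) \succeq (s, X)$ is a counterexample, by
  Lemma~\ref{lem:exist}(1).

  Some prime theory omits $\phi$, so $\mo{M}_\Phi$ refutes $\phi$. Decidability
  follows because both the proofs and the finite countermodels can be enumerated.
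\end{proof}

\section{Embedding Montagna frames in Peano Arithmetic}\label{sec:pa}

The construction in this section is a variant of Berarducci's~\cite{Ber90}; see
also~\cite{Zam92,Jap94}. We add two features. Every move records a region, which
lets us work with flat frames. Moreover, jumps that strictly ascend in the
intuitionistic order need not lower the rank, which is what
Section~\ref{sec:ha} requires.

Fix a primitive recursive list $(\mo{M}_i)_{i \in \omega}$ of all models on
Montagna frames, up to isomorphism, whose valuation $V_i$ is empty on all but
finitely many letters. We arrange that $\PA$ verifies that each entry is such a
model, and that the domain $W_i$ of $\mo{M}_i$ consists of nonzero codes of pairs
$(i, x)$. The relations $\preceq$, $\lhd$ and $\sqsubseteq$ only relate worlds of
the same model, and $u \prec v$ means that $u \preceq v$ and
$v \not\preceq u$. We add a starting position $0$, whose \emph{regions} are by
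definition the sets $W_i$.

\subsection{Steps and jumps}

We describe a process that makes at most one \emph{move} at each time $t$. A move
has a \emph{target}, a \emph{region} and a \emph{rank}. The \emph{position} of the
process is the target of its latest move, and $0$ before the first move. We use
the following notation:
\begin{itemize}
  \item $\lambda(v, m)$ says that there is a last move, with target $v$ and rank
        $m$, and $\lambda(v) := \exists m\, \lambda(v, m)$;
  \item $\sigma(k, X)$ is the $\Sigma_1$-formula saying that move number $k+1$
        exists and has region $X$;
  \item $X(m)$ is the region of the first move made at a time $\geq m$.
\end{itemize}
Each number $t$ codes a request for either a step or a jump, in such a way that
every request has arbitrarily large codes.

\begin{definition}\label{def:process}
  Suppose that $k$ moves have been made before time $t$. Let $u$ be the position
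  and, if $k > 0$, let $r$ be the rank of the latest move.
  \begin{description}
    \item[Step.] Suppose $t$ codes a step request $(v, X, d)$, where $X$ is a
      region of $u$, $v \in X$, and $d$ is a $\PA$-proof of
      $\sigma(k, X) \to \neg\lambda(v)$. Then make a move with target $v$, region
      $X$ and rank $t$.
    \item[Jump.] Suppose $k > 0$ and $t$ codes a jump request $(v, m, d)$, where
      \begin{itemize}
        \item $m < r$, or $m = r$ and $u \prec v$;
        \item $v \in X(m)$ and $u \sqsubseteq v$;
        \item $d$ is a $\PA_m$-proof of $\neg\lambda(v, m)$.
      \end{itemize}
      Then make a move with target $v$, region $\suc{u}$ and rank $m$.
  \end{description}
  In all other cases, no move is made at time $t$.
\end{definition}

The rank of a move never exceeds its time, so the set $X(m)$ in a jump is
determined by earlier moves. As usual, the diagonal lemma resolves the reference
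to $\lambda$ and $\sigma$, and the history up to time $t$ is a primitive
recursive function of $t$.

\begin{lemma}\label{lem:basic}
  The following is provable in $\PA$. There are finitely many moves, and their
  targets lie in a single $W_i$. The region of each move includes the regions of
  all later moves, and the target of a move of rank $m$ lies in $X(m)$.
\end{lemma}
\begin{proof}
  Let move $j$ have target $w_j$ and region $X_j$. The first move is a step with
  $X_1 = W_i$ for some $i$, and no move leaves $W_i$. We have
  $X_{j+1} \subseteq \suc{w_j} \subseteq X_j$, where the second inclusion holds by
  Lemma~\ref{lem:regions}(1) for a step, and by $w_{j-1} \sqsubseteq w_j$ for a
  jump. The claim about $X(m)$ is immediate from the definition. After the first
  move, each step makes the finite set $\suc{w_j}$ strictly smaller and no jump
  makes it larger, so there is a last step. Each later move either lowers the
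  rank, or keeps the rank and ascends in the finite strict order $\prec$.
\end{proof}

We write $\ell$ and $\rho$ for the target and the rank of the last move, with
$\ell = 0$ and $\rho = \infty$ if there are no moves. These are descriptions, not
variables: under a provability predicate they are not replaced by numerals. By
Lemma~\ref{lem:basic},
\begin{equation}\label{eq:confined}
  \text{if } \ell \neq 0 \text{ and } m \leq \rho, \text{ then } \ell \in X(\rho) \subseteq X(m).
\end{equation}

\begin{lemma}\label{lem:consistent}
  The following is provable in $\PA$. If $\ell \neq 0$, then
  $\PA_m + \lambda(v, m)$ is consistent in each of these cases:
  \begin{enumerate}
    \item $m < \rho$, $v \in X(m)$ and $\ell \sqsubseteq v$;
    \item $m \leq \rho$ and $\ell \prec v$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In case (2) we also have $v \in X(m)$ and $\ell \sqsubseteq v$,
  by~\eqref{eq:confined} and Lemma~\ref{lem:regions}(1,2). So in either case a
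  $\PA_m$-proof of $\neg\lambda(v, m)$ would cause a jump after the last move.
\end{proof}

\begin{lemma}\label{lem:future}
  The following is provable in $\PA$. Suppose that exactly $k$ moves are made, all
  before time $m$, and let $w$ be the final position. Then $\PA$ proves:
  \begin{enumerate}
    \item $\rho > m$;
    \item if $\ell \neq 0$, then $X(m)$ is the region of move $k+1$, it is a region
          of $w$, and $\ell \in X(m)$.
  \end{enumerate}
  In particular, $\PA \vdash \rho > n$ for every $n$.
\end{lemma}
\begin{proof}
  By $\Sigma_1$-completeness, $\PA$ proves the correct description of the history
  up to and including time $m$. If $k > 0$, then the proof $d$ that caused move $k$
  shows that $\PA$ refutes that this move is the last one. (For a step with region
  $X$, use that $\PA \vdash \sigma(k-1, X)$.) So in all cases $\PA$ proves that if
  $\ell \neq 0$, then move $k+1$ exists and is made after time $m$.

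  Now argue inside $\PA$. If $\ell = 0$ there is nothing to show, so let
  $\ell \neq 0$. Then $X(m)$ is the region of move $k+1$, which is a region of $w$
  by Definition~\ref{def:process}. If the last move is a step, then its rank is
  its time, which exceeds $m$. If it is a jump with target $v$ and rank
  $r \leq m$, then $\Box_m \neg\lambda(v, r)$, and
  Proposition~\ref{prop:facts}(2) gives $\neg\lambda(v, r)$, a contradiction. So
  $\rho > m$, and $\ell \in X(m)$ by~\eqref{eq:confined}.
\end{proof}

\begin{lemma}\label{lem:standard}
  In the standard model no move is made, and $\PA + \lambda(v)$ is consistent for
  all $i$ and $v \in W_i$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:future} and the soundness of $\PA$, we have $\rho > n$ for all
  $n$, so there are no moves. A $\PA$-proof of $\neg\lambda(v)$ would cause a step.
\end{proof}

\subsection{Representing strict implication}

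For a finite set $Y$ of worlds, let $\pi(Y)$ be the $\Pi_2$-formula saying that the
position lies in $Y$ at arbitrarily late times. Then
$\PA \vdash \pi(Y) \leftrightarrow \ell \in Y$.

\begin{proposition}\label{prop:arrow}
  The following is provable in $\PA$. If $\ell \in W_i$ and $Y, Z$ are upsets of
  $\mo{M}_i$, then
  \[
    \ell \in (Y \sto Z) \quad\text{iff}\quad \pi(Y) \sto_{\PA} \pi(Z).
  \]
\end{proposition}
\begin{proof}
  Let $w$ be the final position and $k > 0$ the number of moves. By
  $\Sigma_1$-completeness, $\PA \vdash \ell \neq 0$.

  Suppose $w \in (Y \sto Z)$, and let $S$ be a $\Sigma_1$-sentence with
  $\PA \vdash S \to \pi(Y)$. Choose $m$ larger than the times of all moves and
  such that $\PA_m \vdash S \to \ell \in Y$. Argue inside $\PA$, and assume $S$
  and $\ell \notin Z$. From $S$ we get $\Box_m(\ell \in Y)$. By
  Lemma~\ref{lem:future}, $\rho > m$ and $X(m)$ is a region of $w$ containing
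  $\ell$. So Lemma~\ref{lem:regions}(3) gives $v \in X(m) \setminus Y$ with
  $\ell \sqsubseteq v$. By Lemma~\ref{lem:consistent}(1), $\PA_m + \lambda(v, m)$
  is consistent, which contradicts $\Box_m(\ell \in Y)$. Thus
  $\PA \vdash S \to \pi(Z)$.

  Conversely, suppose $w \notin (Y \sto Z)$. Then $w$ has a region
  $X \subseteq Y$ containing some $v \notin Z$. By Lemma~\ref{lem:future}(2) we
  have $\PA \vdash \sigma(k, X) \to \pi(Y)$. If also
  $\PA \vdash \sigma(k, X) \to \pi(Z)$, then
  $\PA \vdash \sigma(k, X) \to \neg\lambda(v)$, which would cause a step after the
  last move. So $\sigma(k, X)$ refutes $\pi(Y) \sto_{\PA} \pi(Z)$.
\end{proof}

\section{Arithmetical completeness}\label{sec:ha}

We now pass from $\PA$ to a constructive theory. Section~\ref{sec:conservative}
defines it and proves conservativity, Section~\ref{sec:main} derives the main
theorem, and Section~\ref{sec:strong} adds the strength axiom.

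\subsection{A conservative extension of Heyting Arithmetic}\label{sec:conservative}

Let $e(i) := \sigma(0, W_i)$, which says that the process enters $\mo{M}_i$. Let
$H(i, Y, Z)$ be a $\Sigma_1$-formula saying that $e(i)$ holds and that $Y$ and $Z$
are upsets of $\mo{M}_i$.

\begin{definition}\label{def:theta}
  Put $\HAf := \HA + \theta$, where $\theta$ is the sentence
  \[
    \forall i, Y, Z\, \Big( H(i, Y, Z) \to
      \bigwedge_{\circ \in \{ \wedge, \vee, \to, \sto \}}
      \big( \pi(Y \circ Z) \leftrightarrow (\pi(Y) \circ \pi(Z)) \big) \Big).
  \]
  Here $Y \circ Z$ is computed in $\mo{M}_i$, and $\pi(Y) \sto \pi(Z)$ stands for
  $\pi(Y) \sto_{\PA} \pi(Z)$.
\end{definition}

By Lemma~\ref{lem:standard}, $\theta$ is true. It refers to preservativity over
$\PA$, so its definition involves no further self-reference.

To prove conservativity, we translate $\HAf$ into $\PA$. We follow the pattern of
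the G\"odel-style translations in~\cite{Vis82,VisZoe19}, but use a modality that
tracks the order $\preceq$. Call $m$ \emph{large} if $\PA_m$ proves that every
$\mo{M}_i$ is based on a Montagna frame, as well as the statements of
Lemmas~\ref{lem:basic} and~\ref{lem:consistent} and
Proposition~\ref{prop:arrow}. These are finitely many theorems of $\PA$, so every
$m$ above a fixed number is large. For large $m$, let
$\PA_m^+ := \PA_m + (\rho \geq m)$, with provability predicate $\Box_m^+$, and
define
\[
  \triangle A := \exists u\, \big( \ell = u \wedge \Box_m^+(u \prec \ell \to A) \big),
  \qquad
  \boxtimes A := A \wedge \triangle A.
\]

\begin{lemma}\label{lem:s4}
  Let $m$ be large.
  \begin{enumerate}
    \item In $\PA_m^+$, the operator $\boxtimes$ satisfies necessitation, the
          axioms of \lna{S4}, and $S \to \boxtimes S$ for all
          $\Sigma_1$-formulas $S$.
    \item $\PA_m^+$ proves: if $\ell \in W_i$ and $U \subseteq W_i$, then
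          $\boxtimes(\ell \in U)$ holds if and only if $U$ contains $\ell$ and
          every $v \succ \ell$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) \; Since $\ell$ provably has a unique value, $\triangle$ inherits
  necessitation, the axiom \lna{K} and $\Sigma_1$-completeness from $\Box_m^+$. It
  remains to derive $\triangle A \to \triangle\triangle A$. Suppose $\ell = u$ and
  $\Box_m^+(u \prec \ell \to A)$. The second assumption is $\Sigma_1$, so it is
  available inside $\Box_m^+$. There, if $\ell = v$ and $u \prec v$, transitivity
  of $\prec$ gives $\Box_m^+(v \prec \ell \to A)$, and hence $\triangle A$. So
  $\Box_m^+(u \prec \ell \to \triangle A)$, as required.

  (2) \; Let $\ell = u$. If $U$ contains every $v \succ u$, then
  $\Box_m^+(u \prec \ell \to \ell \in U)$ by $\Sigma_1$-completeness. Suppose
  instead that $u \prec v \notin U$. As $\rho \geq m$,
  Lemma~\ref{lem:consistent}(2) shows that $\PA_m + \lambda(v, m)$ is consistent.
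  This theory extends $\PA_m^+$ and proves $u \prec \ell$ and $\ell \notin U$. So
  $\triangle(\ell \in U)$ fails.
\end{proof}

\begin{proposition}\label{prop:conservative}
  The theories $\HA$, $\HAf$ and $\PA$ prove the same $\Pi_2$-sentences, and this
  is provable in $\HA$.
\end{proposition}
\begin{proof}
  By Proposition~\ref{prop:facts}(1), it suffices to show that every
  $\Pi_2$-theorem of $\HAf$ is a theorem of $\PA$.

  For large $m$, let $(\cdot)^g$ be the translation that fixes atomic formulas and
  $\bot$, commutes with $\wedge$, $\vee$ and $\exists$, and satisfies
  \[
    (A \to B)^g := \boxtimes(A^g \to B^g), \qquad
    (\forall x\, A)^g := \boxtimes \forall x\, A^g.
  \]
  The quantifier complexity of $\triangle A$ depends neither on $A$ nor on $m$.
  Hence that of $A^g$ does not depend on $m$. Given an $\HAf$-proof of a
  $\Pi_2$-sentence $Q$, we can therefore choose a large $m$ such that $\PA_m$
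  proves induction for $A^g$ whenever the proof uses induction for $A$.

  By Lemma~\ref{lem:s4}(1) and induction on formulas, $\PA_m^+$ proves
  \begin{equation}\label{eq:translation}
    A^g \to \boxtimes A^g, \qquad S^g \leftrightarrow S, \qquad P^g \leftrightarrow \boxtimes P
  \end{equation}
  for arbitrary $A$, for $\Sigma_1$-formulas $S$ and for $\Pi_2$-formulas $P$. As
  for any G\"odel translation, if $A$ follows intuitionistically from
  $A_1, \ldots, A_n$, then
  $\PA_m^+ \vdash A_1^g \wedge \cdots \wedge A_n^g \to A^g$. Indeed, the
  translation commutes with substitution of terms up to provable equivalence, and
  the introduction rules for $\to$ and $\forall$ are handled by necessitation and
  $A_j^g \to \boxtimes A_j^g$ (cf.~\cite[Section~2.2]{VisZoe19}). We now check that
  $\PA_m^+$ proves the translations of the axioms used in the proof. For an axiom
  $\forall\vec{x}\,(A \to B)$ it suffices, by necessitation, to prove
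  $A^g \to B^g$.

  \medskip\noindent
  \textit{The axioms of $\HA$.} The basic axioms are covered
  by~\eqref{eq:translation}. Let $E$ be the premise of an induction axiom for $A$
  that is used in the proof. Induction for $A^g$ gives $E^g \to \forall x\, A^g$.
  As $E^g \to \boxtimes E^g$, we obtain $E^g \to \boxtimes\forall x\, A^g$.

  \medskip\noindent
  \textit{The axiom $\theta$.} Since $H$ is $\Sigma_1$, it is equivalent to its
  translation and remains available under~$\boxtimes$. So it suffices to show,
  assuming $H(i, Y, Z)$, that for each connective $\circ$
  \begin{equation}\label{eq:goal}
    \pi(Y \circ Z)^g \text{ and } (\pi(Y) \circ \pi(Z))^g
    \text{ are both equivalent to } \ell \in (Y \circ Z).
  \end{equation}
  Note that $H$ implies $\ell \in W_i$. Let $U$ be one of the upsets $Y$, $Z$,
  $Y \circ Z$, and let $P$ be a $\Pi_2$-formula that is provably equivalent to
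  $\ell \in U$ under $H$. Then \eqref{eq:translation} and Lemma~\ref{lem:s4}(2) give
  \[
    P^g \;\leftrightarrow\; \boxtimes P \;\leftrightarrow\; \boxtimes(\ell \in U) \;\leftrightarrow\; \ell \in U.
  \]
  Taking $P = \pi(U)$ settles the first formula in~\eqref{eq:goal}, and also the
  second when $\circ$ is $\wedge$ or $\vee$. By Proposition~\ref{prop:arrow} we may
  take $P$ to be $\pi(Y) \sto_{\PA} \pi(Z)$, which settles the case of $\sto$.
  Finally, $(\pi(Y) \to \pi(Z))^g$ is now equivalent to
  $\boxtimes(\ell \in Y \to \ell \in Z)$. By Lemma~\ref{lem:s4}(2), this says that
  neither $\ell$ nor any $v \succ \ell$ lies in $Y \setminus Z$. Upsets do not
  distinguish worlds in the same $\preceq$-cluster, so this is equivalent to
  $\ell \in (Y \to Z)$.

  \medskip
  We conclude that $\PA_m^+ \vdash Q^g$, and so $\PA_m^+ \vdash Q$. By
  Lemma~\ref{lem:future}, $\PA_m^+$ is a subtheory of $\PA$, so $\PA \vdash Q$.

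  The number $m$ and the $\PA_m^+$-proof were obtained from the given proof by
  primitive recursion, and Lemma~\ref{lem:future} and
  Proposition~\ref{prop:facts}(1) are provable in $\PA$. So the whole argument
  formalises in $\PA$. Its conclusion is itself a $\Pi_2$-statement, hence provable
  in $\HA$.
\end{proof}

\subsection{The completeness theorem}\label{sec:main}

Define the realisation $f$ by $f(p) := \exists i\, (e(i) \wedge \pi(V_i(p)))$.

\begin{theorem}\label{thm:main}
  Let $T = \HAf$. For every modal formula $\phi$, the following are equivalent:
  \begin{enumerate}
    \item $\phi \in \pref$;
    \item $\phi \in \Lambda(T')$ for every theory $T'$;
    \item $T \vdash f_T(\phi)$.
  \end{enumerate}
  In particular, $\Lambda(\HAf) = \pref$, and this is the preservativity logic of
  all extensions of $\HA$, as well as of all extensions of $\iEA$.
\end{theorem}
\begin{proof}
  Proposition~\ref{prop:sound} shows that (1) implies (2), and clearly (2)
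  implies~(3).

  For a $\Sigma_1$-sentence $S$, the sentence $S \to \pi(Y)$ is equivalent in $\HA$
  to a $\Pi_2$-sentence, uniformly in $S$ and $Y$, because $\Delta_0$-formulas are
  decidable. So Proposition~\ref{prop:conservative} gives
  \begin{equation}\label{eq:same}
    \HA \vdash (\pi(Y) \sto_T \pi(Z)) \leftrightarrow (\pi(Y) \sto_{\PA} \pi(Z)).
  \end{equation}
  Fix a number $i$ and take truth sets in $\mo{M}_i$. We prove by induction on
  $\psi$ that
  \begin{equation}\label{eq:truth}
    T \vdash e(i) \to \big( f_T(\psi) \leftrightarrow \pi(\ts{\psi}) \big).
  \end{equation}
  The base cases hold because $\HA$ proves $\neg\pi(\emptyset)$ and
  $e(i) \to \pi(W_i)$, and that $e(j)$ holds for at most one $j$. The cases of
  $\wedge$, $\vee$ and $\to$ follow from $\theta$. Let $\psi$ be
  $\gamma \sto \delta$, and argue in $T$ assuming $e(i)$. Then $\Box_T e(i)$, so the
  induction hypothesis gives
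  $\Box_T(f_T(\gamma) \leftrightarrow \pi(\ts{\gamma}))$ and
  $\Box_T(f_T(\delta) \leftrightarrow \pi(\ts{\delta}))$. Hence $f_T(\psi)$ is
  equivalent to $\pi(\ts{\gamma}) \sto_T \pi(\ts{\delta})$. By~\eqref{eq:same} and
  $\theta$, this is equivalent to $\pi(\ts{\psi})$.

  Now suppose $\phi \notin \pref$. By Theorem~\ref{thm:fmp} there are $i$ and
  $v \in W_i$ with $v \notin \ts{\phi}$. If $T \vdash f_T(\phi)$, then
  $T \vdash e(i) \to \pi(\ts{\phi})$ by~\eqref{eq:truth}. By
  Proposition~\ref{prop:conservative}, $\PA$ proves this implication too. But in
  $\PA$, the sentence $\lambda(v)$ implies both $e(i)$ and $\neg\pi(\ts{\phi})$. So
  $\PA \vdash \neg\lambda(v)$, contrary to Lemma~\ref{lem:standard}.
\end{proof}

Restricting to boxes gives a constructive version of Solovay's theorem.

\begin{corollary}\label{cor:igl}
  The provability logic of $\HAf$ is $\iGL$. Hence $\iGL$ is the provability logic
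  of all extensions of $\HA$.
\end{corollary}
\begin{proof}
  We show that $\iGL$ is the $\Box$-fragment of $\pref$. This fragment contains
  $\iGL$, because $\Box$ is normal and L\"ob's axiom follows from $\lob$ and
  \lna{tr}. For the converse, we use a variant of the $\boxdot$-translation
  of~\cite{LitVis19}. Put $\boxdot\gamma := \gamma \wedge \Box\gamma$, and read
  $\gamma \sto \delta$ as $\Box(\boxdot\gamma \to \delta)$. Up to equivalence in
  $\iGL$, this fixes all formulas of the $\Box$-language. It clearly validates
  \lna{k_a} and \lna{N_a}. It validates \lna{tr}, $\lob$ and $\mon$ because $\iGL$
  proves $\Box p \to \Box\Box p$, and hence, respectively,
  \[
    \Box(\boxdot p \to q) \to \Box(\boxdot p \to \boxdot q), \qquad
    \boxdot(\Box p \to p) \to p, \qquad
    \Box r \wedge \boxdot(\Box r \to p) \to \boxdot p. \qedhere
  \]
\end{proof}

Because $\HAf$ is a finite extension of $\HA$, the theorem also gives information
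about $\HA$ itself. Let $\stex{p}{\phi}$ be obtained from $\phi$ by recursively
replacing $\gamma \sto \delta$ with $(p \to \gamma) \sto (p \to \delta)$. A logic
$L$ is \emph{extension stable}~\cite{LitVis19} if $\phi \in L$ implies
$(p \to \stex{p}{\phi}) \in L$ for $p$ not occurring in $\phi$. De~Groot and
Litak~\cite{GroLit26} show that $\hlcs$ lacks this property.

\begin{corollary}
  The largest extension stable logic contained in $\Lambda(\HA)$ is $\pref$.
\end{corollary}
\begin{proof}
  For every theory $T$ and sentence $C$, the formalised deduction theorem shows that
  $A \sto_{T + C} B$ is equivalent to $(C \to A) \sto_T (C \to B)$. So, for $p$ not
  in $\phi$, we have $(p \to \stex{p}{\phi}) \in \Lambda(T)$ if and only if
  $\phi \in \Lambda(T + C)$ for all $C$. Taking $T = \HAf$ shows that $\pref$ is
  extension stable. Taking $T = \HA$ and $C = \theta$ shows that every extension
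  stable sublogic of $\Lambda(\HA)$ is contained in $\Lambda(\HAf) = \pref$.
\end{proof}

\subsection{Adding the completeness principle}\label{sec:strong}

The strength axiom corresponds to the arithmetical scheme $A \to \Box_T A$. To
accommodate it, we combine $(\cdot)^g$ with a translation in the style of
De~Jongh's (see~\cite{Vis02}).

\begin{theorem}\label{thm:strong}
  There is an extension $T$ of $\HA$, with the same $\Pi_2$-theorems as $\HA$, such
  that $\Lambda(T) = \pref \oplus \str$.
\end{theorem}
\begin{proof}
  Repeat the construction with a list of the models on strong Montagna frames. Use
  the diagonal lemma to define $T$ as $\HA + \theta$ together with all sentences
  $A \to \Box_T A$. Then $\str \in \Lambda(T)$. The proof of
  Theorem~\ref{thm:main} applies unchanged, provided that
  Proposition~\ref{prop:conservative} holds for $T$.

  In a strong frame, every region of $w$ lies above $w$. So
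  Lemma~\ref{lem:future}(2) and Proposition~\ref{prop:facts}(1) show that $\PA$
  proves
  \begin{equation}\label{eq:persist}
    \text{if $U$ is an upset of $\mo{M}_i$ and $\ell \in U$, then $\Box_T \pi(U)$.}
  \end{equation}
  We require $m$ to be so large that $\PA_m$ also proves~\eqref{eq:persist}, and
  change the translation to
  \[
    (A \to B)^g := \boxtimes(A^g \to B^g) \wedge \Box_T(A \to B), \qquad
    (\forall x\, A)^g := \boxtimes\forall x\, A^g \wedge \Box_T \forall x\, A.
  \]
  The new conjuncts are $\Sigma_1$, and \eqref{eq:translation} becomes
  \[
    A^g \to \boxtimes A^g \wedge \Box_T A, \qquad S^g \leftrightarrow S, \qquad
    P^g \leftrightarrow \boxtimes P \wedge \Box_T P.
  \]
  In the introduction rules for $\to$ and $\forall$, the translations of the
  assumptions imply their provability in $T$, and hence that of the conclusion. This
  supplies the new conjunct. Likewise, when we prove $A^g \to B^g$ for an axiom
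  $\forall\vec{x}\,(A \to B)$ of $T$, we may use $\Box_T B$. This takes care of the
  axioms of $\HA$, and again reduces $\theta$ to~\eqref{eq:goal}.

  The new conjuncts arising in the proof of~\eqref{eq:goal} are $\Box_T\pi(U)$ in
  $\pi(U)^g$, and $\Box_T(\pi(Y) \circ \pi(Z))$ in $(\pi(Y) \circ \pi(Z))^g$ when
  $\circ$ is $\to$ or $\sto$. The first follows from $\ell \in U$
  by~\eqref{eq:persist}. The second follows from $\ell \in (Y \circ Z)$
  by~\eqref{eq:persist}, $\Box_T H$ and $\Box_T\theta$. So \eqref{eq:goal} still
  holds. Finally, for an axiom $A \to \Box_T A$ we need $A^g \to (\Box_T A)^g$. This
  holds because $A^g$ implies the $\Sigma_1$-sentence $\Box_T A$. The rest of the
  proof of Proposition~\ref{prop:conservative} is unaffected.
\end{proof}

\section{Arithmetical incompleteness of the sharp system}\label{sec:sharp}

The validity of $\di$ for all arithmetical sentences has a consequence that the
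modal language cannot state directly: it provides $\Sigma_1$-sentences that split
disjunctions. The fixed point in the following proof is modelled on those used for
lattice operations on degrees of interpretability~\cite{Sve78}. Throughout this
section, $\Box$ and $\sto$ in arithmetical formulas refer to~$T$.

\begin{lemma}\label{lem:split}
  Let $T$ be a theory with $\di \in \Lambda(T)$, and let $A$ and $B$ be sentences.
  Then $T$ proves: for every $\Sigma_1$-sentence $S$ with $\Box(S \to A \vee B)$,
  there is a $\Sigma_1$-sentence $S'$ with $\Box(S' \to A)$ and
  $\Box(S \to S' \vee B)$.
\end{lemma}
\begin{proof}
  For a sentence $E$, use the $\Sigma_1$-truth predicate to write down a
  $\Sigma_1$-formula $\nabla_x E$ saying that some $d \leq x$ is a $T$-proof of
  $S \to E$ for a true $\Sigma_1$-sentence $S$. This formula is provably monotone in
  $x$. By distinguishing cases on $d \leq n$ and using the Tarski biconditionals, we
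  obtain for all $n$:
  \begin{itemize}
    \item[(a)] $T \vdash \nabla_n E \to E$;
    \item[(b)] if $S$ is $\Sigma_1$ and $n$ is a $T$-proof of $S \to E$, then
               $T \vdash S \to \nabla_n E$.
  \end{itemize}
  Take a sentence $C$ such that
  \[
    \iEA \vdash C \leftrightarrow \forall x\, (\nabla_x C \to \nabla_x A \vee \nabla_x B).
  \]
  Applying (a) to $C$ gives, for all $n$,
  \begin{equation}\label{eq:join}
    T \vdash \nabla_n C \to \nabla_n A \vee \nabla_n B.
  \end{equation}
  It follows that $T \vdash \nabla_k A \to C$ for every $k$: the instances of $C$ with
  $x < k$ are given by~\eqref{eq:join}, and those with $x \geq k$ follow from
  $\nabla_k A$ by monotonicity. By (b), this shows $A \sto C$. Symmetrically, we have
  $B \sto C$. All the $T$-proofs just described are elementary functions of $n$ or
  $k$, so the argument so far formalises in $\iEA$.

  Since $\di \in \Lambda(T)$, we get $T \vdash (A \vee B) \sto C$. Argue in $T$, and
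  suppose $\Box(S \to A \vee B)$. Then there is a proof $n$ of $S \to C$. By (b)
  and~\eqref{eq:join} we have $\Box(S \to \nabla_n A \vee \nabla_n B)$. By (a), we can
  take $S' := \nabla_n A$.
\end{proof}

The sentence $S'$ can be used under a further box, and this has a modal
consequence. Consider the formula
\begin{itemize}
  \item[(\spl)] $\Box(\Box p \to p \vee \Box\bot) \wedge ((\Box p \to \Box\bot) \sto \Box\bot)
                 \to \Box((p \sto \bot) \to \Box\bot)$.
\end{itemize}

\begin{proposition}\label{prop:sp}
  If $T$ is a theory with $\di \in \Lambda(T)$, then $\spl \in \Lambda(T)$.
\end{proposition}
\begin{proof}
  Let the sentence $A$ realise $p$. Argue in $T$, and assume both premises.
  Lemma~\ref{lem:split}, with $S = \Box A$ and $B = \Box\bot$, gives a
  $\Sigma_1$-sentence $S'$ such that $T$ proves $S' \to A$ and
  $\Box A \to S' \vee \Box\bot$. Since $T$ proves $S' \to \Box S'$, it proves
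  \[
    \Box\neg S' \to (\Box A \to \Box\bot).
  \]
  As $\Box\neg S'$ is $\Sigma_1$, the second premise shows that $T$ proves
  $\Box\neg S' \to \Box\bot$. Moreover, $T$ proves $\Box(S' \to A)$, and hence
  $(A \sto \bot) \to \Box\neg S'$. So $T$ proves $(A \sto \bot) \to \Box\bot$.
\end{proof}

\begin{example}\label{ex:six}
  Consider the sharp frame on $\{ w, x, u, a, y, z \}$ whose order is generated by
  \[
    w < x < u < a < z \qquad\text{and}\qquad x < y < z,
  \]
  and whose modal relation is given by
  \[
    R[w] = \{ x, y, a, z \}, \quad R[x] = \{ a, z \}, \quad R[u] = \{ a \}, \quad
    R[y] = \{ z \}, \quad R[a] = R[z] = \emptyset.
  \]
  As the frame is finite and $R \subseteq {<}$, it validates $\str$ and
  $(\Box p \to p) \to p$, and hence $\lob$.

  For $\mon$, observe that whenever $s R v \leq v'$, there is $v'' \in R[s]$ with
  $v \leq v'' \leq v'$ that satisfies the same boxed formulas as $v'$. We can take
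  $v'' = v'$, unless $(s, v, v')$ is $(w, x, u)$ or $(u, a, z)$. In those two cases we
  take $v'' = v$, since $R[v]$ and $R[v']$ generate the same upset. Now if $s$
  satisfies $p \sto q$, $v$ satisfies $\Box r \to p$ and $v'$ satisfies $\Box r$, then
  $v''$ satisfies $\Box r$, $p$ and $q$ in turn, so $v'$ satisfies $q$. Thus $\mon$ is
  valid.

  Finally, let $V(p) = \{ y, z \}$. Then $\ts{\Box\bot} = \{ a, z \}$ and
  $\ts{\Box p} = \{ y, a, z \}$, so $\Box p \to p \vee \Box\bot$ holds everywhere. The
  formula $\Box p \to \Box\bot$ fails at $x$ and $y$, so $w$ satisfies
  $(\Box p \to \Box\bot) \sto \Box\bot$. However, $w R x \leq u$, and $u$ satisfies
  $p \sto \bot$ but not $\Box\bot$. So $\spl$ fails at $w$.
\end{example}

\begin{theorem}\label{thm:sharp}
  No logic that contains $\di$ and is valid on the frame of Example~\ref{ex:six} is
  the preservativity logic of a theory. In particular, no extension of $\iEA$, and
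  hence no extension of $\HA$, has preservativity logic $\pres$ or
  $\pres \oplus \str$.
\end{theorem}
\begin{proof}
  Such a logic contains $\di$ but not $\spl$. Now apply Proposition~\ref{prop:sp}.
\end{proof}

The theorem also covers the strong L\"ob logic
$\lna{iSL_a} = \hlcs \oplus ((\Box p \to p) \to p)$. Visser and
Litak~\cite{VisLit24} note that no complete arithmetical interpretation of this
logic is known. We see that $\Sigma_1$-preservativity cannot provide one.

\section{Conclusions and future work}

The principles of preservativity shared by all extensions of $\HA$ are exactly
those of $\pref$, and one true sentence removes all the others. The sharp system
cannot play this role among the theories validating $\di$. We have not axiomatised
the common logic of those theories: it contains $\pres \oplus \spl$, and we do not
know whether it is larger. Nor have we addressed items VII--IX
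of~\cite[Open Question~5.9]{LitVis18}, which concern $\HA$ itself and two specific
extensions. Finally, $\theta$ is built from a self-referential process, and it
would be interesting to find an independently motivated theory whose provability
logic is $\iGL$.

\end{document}
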